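\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathbb B}
\newcommand\HH{\mathbb H}
\newcommand\Y{\mathcal Y}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Equilibrium measures of Lipschitz totally real manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract:} We prove an analogue for the complex Monge-Amp\`ere operator of the theorems of Lavrentiev and Dahlberg on harmonic measure. On a graph $\im z=h(\re z)$ in $\C^n$ with Lipschitz constant $L<1$, the equilibrium measure and the $n$-dimensional Hausdorff measure have the same null sets, and the density lies in $L^p_{loc}$ for $p<1+\pi/(2n\arctan L)$. The pluricomplex Green function is H\"older continuous at the graph, of every order below $\pi/(\pi+2\arctan L)$, and this bound is optimal in every dimension. For every $L>1$ and $n\geq4$ the equilibrium measure can be purely singular. The main tool is an identity of Rellich type for the holomorphic moments of the gradient.

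\section{Introduction and statement of the main result}

The pluricomplex Green function of a compact set $K\subset\C^n$ is
$$V_K(z):=\sup\{u(z):u\in\mathcal L(\C^n),\ u|_K\leq0\},$$
where $\mathcal L(\C^n)$ is the class of plurisubharmonic ($psh$) functions with $u\leq\log^+|z|+O(1)$. If $K$ is not pluripolar, the upper regularization $V_K^*$ is locally bounded, and $\mu_K:=(dd^cV_K^*)^n$ is the {\it equilibrium measure} of $K$. For $n=1$ it is a multiple of harmonic measure with pole at infinity.

Sadullaev and Zeriahi [SZ16] proved that $V_M$ is Lipschitz when $M$ is a compact generic submanifold of class $C^2$ without boundary. In the totally real case, $\dim M=n$, the Chern-Levine-Nirenberg inequality then gives $\mu_M(B(z,r))\leq Cr^n$. So $\mu_M$ has a bounded density with respect to the $n$-dimensional Hausdorff measure $\sigma$. For subsets of $\R^n$, absolute continuity in the interior goes back to Bedford and Taylor [BT86]. Weights and piecewise $C^5$ manifolds were treated by Vu [Vu18] and by Marinescu and Vu [MV22]. For $C^1$ manifolds, continuity of $V_M$ follows from [EW10].

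For $C^1$ or Lipschitz manifolds this route to absolute continuity is closed, because $V_M$ need not be Lipschitz, even when $n=1$. H\"older continuity of order $\alpha<1$ only gives $\mu_M(B(z,r))\leq Cr^{n\alpha}$, which singular measures also satisfy. In classical potential theory absolute continuity nevertheless persists. Harmonic measure and surface measure are equivalent on Lipschitz boundaries, by the theorems of F.~and M.~Riesz and Lavrentiev [La36] in the plane and of Dahlberg [Da77] in $\R^d$. Their proofs use conformal mapping or linearity. Our purpose is to prove the corresponding theorem in pluripotential theory.

Write $z=x+iy$ with $x,y\in\R^n$. We call a non-empty subset $M$ of an $n$-dimensional complex manifold an {\it $L$-manifold} if, near each of its points and in suitable holomorphic coordinates, it is a graph
$$y=h(x),\qquad |h(x)-h(x')|\leq L|x-x'|,$$
over an open subset of $\R^n$. A totally real $C^1$ submanifold of dimension $n$ is an $L$-manifold for every $L>0$. The natural range is $L<1$, since the complex line $z_2=iz_1$ in $\C^2$ is a graph with constant $1$. Except in Section 6 we assume $0<L<1$, and we put
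$$\theta:=\arctan L,\qquad \alpha(L):=\frac{\pi}{\pi+2\theta}>\frac23,\qquad p(L):=1+\frac{\pi}{2n\theta}>1+\frac2n.$$

\vskip0.2cm
\noindent{\bf Main theorem.} {\it Let $K\subset\C^n$ be a compact set containing an $L$-manifold $M$, with $L<1$. Then $K$ is not pluripolar, and the following hold.
\begin{enumerate}[\rm(i)]
\item For every $\alpha<\alpha(L)$ we have $V_K^*(z)\leq C\,d(z,M)^\alpha$ near each compact subset of $M$. If $K=M$, then $V_K$ is H\"older continuous of order $\alpha$ in $\C^n$.
\item On $M$ we have $\mu_K=f\sigma$, with $f\in L^p_{loc}(\sigma)$ for every $p<p(L)$.
\item If $M$ is relatively open in the polynomial hull $\widehat K$, then $f>0$ almost everywhere. Thus $\mu_K$ and $\sigma$ are mutually absolutely continuous on $M$.
\end{enumerate}}
\vskip0.2cm

The hypothesis of (iii) holds when $K$ is a compact piece of a graph with constant $L$ and $M$ is its relative interior. Some such hypothesis is needed, since $\mu_K$ vanishes in the interior of $\widehat K$. On a K\"ahler manifold none is needed.

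\begin{thm}\label{kahler}
Let $M$ be a compact $L$-manifold in a compact K\"ahler manifold $(X,\omega)$, and let $V:=\sup\{\varphi:\varphi\text{ is }\omega\text{-psh},\ \varphi|_M\leq0\}$. Then $(\omega+dd^cV^*)^n=f\sigma$, where $f>0$ almost everywhere on $M$ and $f\in L^p(\sigma)$ for every $p<p(L)$.
\end{thm}

For a totally real $C^1$ manifold the density thus belongs to every $L^p$ with $p<\infty$. To our knowledge absolute continuity was not known in this case either. It comes from a result about arbitrary $psh$ functions: the Monge-Amp\`ere mass on $M$ is controlled by the tangential gradient.

\begin{thm}\label{trace}
Let $u$ be a locally bounded psh function near an $L$-manifold $M$, and let $0<s<\pi/(2\theta)$. Assume that either
\begin{enumerate}[\rm(a)]
\item $u|_M$ is locally Lipschitz, or
\item $s$ is an even integer and $u|_M$ is a continuous function in $W^{1,n+s}_{loc}(M)$.
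\end{enumerate}
Then $\mathbf 1_M(dd^cu)^n=f\sigma$ with $f\in L^{1+s/n}_{loc}(\sigma)$.
\end{thm}

The value $s=2$ is allowed for every $L<1$. In case (b), $f^{1/n}$ has the same integrability as the tangential gradient. This is a nonlinear form of the M.~Riesz theorem on conjugate functions.

In Section 6 we show that $\alpha(L)$ cannot be increased in any dimension, and that $p(L)$ cannot be increased for $n=1$. We also show that, in contrast with the classical theorems, the size of the Lipschitz constant matters: for $n\geq4$, absolute continuity fails for every $L>1$.

Jerison and Kenig [JK81] derived Dahlberg's theorem from the Rellich identity. Our substitute is the following fact: for a holomorphic polynomial $H$, the integral of $H(\partial u/\partial z)\,(dd^cu)^n$ does not change when $u$ is modified on a compact set. We apply it to the solution of an obstacle problem. On the support of its Monge-Amp\`ere measure the gradient is nearly conormal to $M$, and since $L<1$ we can choose $H$ with large positive real part there. The same positivity gives the optimal estimate for attached analytic discs.

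Several auxiliary devices are borrowed. Discs are constructed with Bishop's equation [B65], as in [Sa76], [C92] and [SZ16]. The polynomial $\sum(z_j-a_j)^2$ is a standard tool in approximation theory on totally real sets (see [HW68]). Deriving integral bounds from a bound on the argument of a holomorphic function is classical in one variable (see [HS60]). Regularity of envelopes by translation comes from [BT76] and [Be09], and the graph of $\partial u$ was studied as a submanifold of the cotangent bundle in [Se92].

\section{Definitions and preliminaries}

We write $z\cdot w=\sum z_jw_j$, without conjugation. The ball of radius $r$ centered at $0\in\C^n$ is $\B_r$, and $\B=\B_1$. We use the following facts about locally bounded $psh$ functions (see [BT76], [BT82], [GZ17]).

\begin{enumerate}[(P1)]
\item The measure $(dd^cu)^n$ does not charge pluripolar sets and is weakly continuous under uniform convergence. If $u\in C^{1,1}$, it equals $c_n\det(u_{j\bar k})\,dV$.
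\item If $u$ is the largest $psh$ minorant of a continuous function $\Theta$, then $(dd^cu)^n=0$ on $\{u<\Theta\}$. The Monge-Amp\`ere measure of the regularized global or relative extremal function of a compact set is carried by that set.
\item (Comparison principle.) If $u,v$ are bounded in a ball and $\liminf(u-v)\geq0$ at its boundary, then $\int_{\{u<v\}}(dd^cv)^n\leq\int_{\{u<v\}}(dd^cu)^n$.
\item If $u\leq v$, then $(dd^cv)^n\geq\mathbf 1_{\{u=v\}}(dd^cu)^n$. This is a case of Demailly's inequality $(dd^c\max(u,v))^n\geq\mathbf 1_{\{u\geq v\}}(dd^cu)^n$.
\end{enumerate}

The hypothesis $L<1$ enters through the next lemma. Put $c_L:=(1-L^2)/2$.

\begin{lem}\label{sector}
If $\zeta\in\C^N\setminus\{0\}$ and $|\im\zeta|\leq L|\re\zeta|$, then
$$\re(\zeta\cdot\zeta)\geq c_L|\zeta|^2,\qquad|\arg(\zeta\cdot\zeta)|\leq2\theta.$$
\end{lem}
\begin{proof}
For $\zeta=a+ib$ we have $\zeta\cdot\zeta=|a|^2-|b|^2+2i\,a\cdot b$. The real part is at least $(1-L^2)|a|^2$, the imaginary part is at most $2L|a|^2$ in modulus, and $2L/(1-L^2)=\tan2\theta$.
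\end{proof}

For example, let $K$ be a compact subset of the graph of $h:\R^n\to\R^n$. If $z=x+iy$ is off the graph and $a=x+ih(x)$, then $\re((\zeta-a)\cdot(\zeta-a))$ is non-negative for $\zeta\in K$ and negative at $\zeta=z$. So $\widehat K$ lies in the graph. Together with Kirszbraun's extension theorem, this justifies the remark after the main theorem.

To avoid cut-off functions we work on the cylinder $\Y:=\C^n/4\Z^n$. Functions on $\Y$ are identified with functions on $\C^n$ that are periodic in $x$.

\begin{defn}
A periodic graph is a set $M=\{y=h(x)\}$, where $h:\R^n\to\R^n$ is $4\Z^n$-periodic, has Lipschitz constant at most $L$, and satisfies $|h|\leq\sqrt n$. We then write
$$t(z):=y-h(x).$$
The trace of a function $u$ is the function $x\mapsto u(x+ih(x))$.
\end{defn}

Note that $d(z,M)\leq|t(z)|\leq2d(z,M)$, and that $\sigma$ is comparable to the measure $dx$ on $M$.

Every $L$-manifold is locally a periodic graph. Indeed, take a chart at $z^0\in M$ and apply $z\mapsto(z-z^0)/r$ with $r$ small. Then $h(0)=0$ and $h$ is defined on $[-1,1]^n$. Compose $h$, in each variable, with the $4$-periodic $1$-Lipschitz map $\R\to[-1,1]$ that is the identity on $[-1,1]$. The result is a periodic graph through $0$ which agrees with the rescaled $M$ in $\overline\B$. We call this {\it normalizing $M$ at $z^0$ at scale $r$}.

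Functions can be made periodic too. Put
$$\psi(z):=A_0\log\Big(1+\sum_j|\sin(\pi z_j/4)|^2\Big)-2.$$
This function is smooth and $psh$ on $\Y$. Fix $A_0=A_0(n)$ such that $\psi>1$ on $\Y\setminus\B_{1/2}$, and then $\kappa=\kappa(n)\in(0,1/4)$ such that $\psi<-1$ on $\B_\kappa$. These two inequalities give the following lemma.

\begin{lem}\label{ext}
Let $u$ be psh in $\B$ with $|u|\leq1$. Define $\tilde u:=\max(u,\psi)$ in $\B$ and $\tilde u:=\psi$ in $\Y\setminus\B$. Then $\tilde u$ is psh on $\Y$, it equals $u$ in $\B_\kappa$ and $\psi$ outside $\B_{1/2}$, and $-2\leq\tilde u\leq A(1+|y|)$ with $A=A(n)$.
\end{lem}

If the trace of $u$ is locally Lipschitz, or continuous and locally in $W^{1,q}$, then the trace of $\tilde u$ has the same property. If $u=0$ on $M\cap\B$, the trace of $\tilde u$ is that of $\max(0,\psi)$, so its Lipschitz constant is bounded in terms of $n$.

\section{Analytic discs attached to Lipschitz graphs}

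In this section $M$ is a periodic graph. We fix $z^0=c+ih(c)\in M$ and $d\in\R^n$ with $0<|d|\leq1$.

\subsection{Construction of the discs}
Let $\HH$ be the upper half-plane, with variable $\lambda$, and let $\varpi=d\lambda/(\pi(1+\lambda^2))$ be the harmonic measure on $\R$ at the point $i$. Let $H^2(\varpi)$ be the Hardy space of the unit disc, transported to $\HH$. The conjugation operator $T$ has norm $1$ on $L^2(\varpi;\R^n)$. For $Y$ in this space, $TY$ has mean zero and $-TY+iY$ is the boundary value of a map in $H^2(\varpi)$.

For $v\in\R^n$ consider Bishop's equation
\begin{equation}\label{bishop}
X=c-T\big[h(\lambda v+X)\big],\qquad X\in L^2(\varpi;\R^n).
\end{equation}
The right side is a contraction in $X$ with constant $L$, and it is continuous in $v$ by dominated convergence. So there is a unique solution $X_v$, and it depends continuously on $v$. Put $Y_v:=h(\lambda v+X_v)$, let $G_v\in H^2(\varpi)$ have boundary values $X_v+iY_v$, and set
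$$\Phi_v(\lambda):=\lambda v+G_v(\lambda).$$
Then $\Phi_v(\lambda)\in M$ for almost every $\lambda\in\R$, and
\begin{equation}\label{imphi}
|\im\Phi_v(\lambda)-v\im\lambda|\leq\sqrt n,\qquad\Phi_v(i)=c+i\Big(v+\int Y_v\,d\varpi\Big).
\end{equation}
The map $v\mapsto h(c)+d-\int Y_v\,d\varpi$ is continuous and bounded. By Brouwer's theorem it has a fixed point. We choose such a $v$ and write $\Phi=\Phi_v$, so that $\Phi(i)=z^0+id$.

Let $u$ be $psh$ on $\C^n$ with $u\leq A(1+|y|)$. By (\ref{imphi}), the subharmonic function $u\circ\Phi-A|v|\im\lambda$ is bounded above in $\HH$. Fatou's lemma and the upper semicontinuity of $u$ give
\begin{equation}\label{jensen}
u(z^0+id)\leq\int_\R u\circ\Phi\,d\varpi+A|v|.
\end{equation}

\subsection{The size of the discs}

\begin{lem}\label{size}
For every $\alpha<\alpha(L)$ there is $C=C(n,L,\alpha)$ such that
$$|v|+\int_\R\min(|\Phi-z^0|,1)\,d\varpi\leq C|d|^\alpha.$$
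\end{lem}
\begin{proof}
Choose $\gamma$ with $0<\gamma<1-4\theta/\pi$ and $2/(3-\gamma)\geq\alpha$. This is possible because $2/(3-\gamma)\to\alpha(L)$ as $\gamma\to1-4\theta/\pi$. Put
$$F:=\Phi-z^0,\qquad W(\lambda):=F(\lambda)(1-i\lambda)^{\gamma/2-2}.$$
Since $\gamma<1$ and $G_v\in H^2(\varpi)$, the map $W$ belongs to the usual Hardy space $H^2(\HH)$. Let $N:=\|W\|_{L^2(\R)}$, and consider
$$I:=\int_\R(F\cdot F)\,\frac{(1-i\lambda)^\gamma}{(1+\lambda^2)^2}\,d\lambda=\int_\R(W\cdot W)\Big(\frac{1-i\lambda}{1+i\lambda}\Big)^2d\lambda.$$

For almost every real $\lambda$, $F(\lambda)$ is a difference of two points of $M$, so Lemma \ref{sector} applies to it. The argument of the integrand is therefore at most $2\theta+\gamma\pi/2<\pi/2$ in absolute value, and its modulus is at least $c_L|W|^2$. Hence $N^2\leq C\re I$.

On the other hand $W\cdot W\in H^1(\HH)$, so $I$ is $2\pi i$ times the residue at the double pole $\lambda=i$. We have $|W(i)|\leq|d|$ and $|W(i)|+|W'(i)|\leq CN$. Thus
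$$|I|\leq C|W(i)|\,\big(|W(i)|+|W'(i)|\big)\leq C|d|N,$$
and so $N\leq C|d|$.

Let $R:=|d|^{-2/(3-\gamma)}\geq1$. The bound $|W(iR)|\leq NR^{-1/2}$ gives
$$|F(iR)|\leq C|d|R^{(3-\gamma)/2}=C.$$
By (\ref{imphi}), $R|v|\leq|F(iR)|+2\sqrt n$, so $|v|\leq C/R$. Finally, by the Cauchy-Schwarz inequality,
\begin{align*}
\int\min(|F|,1)\,d\varpi&\leq\int_{-R}^R|W|(1+\lambda^2)^{-\gamma/4}d\lambda+\frac1R\\
&\leq C|d|R^{(1-\gamma)/2}+\frac1R\leq\frac CR.
\end{align*}
Since $1/R\leq|d|^\alpha$, the lemma follows.
\end{proof}

\begin{cor}\label{hol}
Let $u$ be psh on $\C^n$ with $u\leq A(1+|y|)$. Suppose that the trace of $u$ is at most $g$, where $|g(x)-g(x')|\leq\Lambda\min(|x-x'|,1)^\beta$ and $0<\beta\leq1$. Then for $\alpha<\alpha(L)$,
$$u(z)\leq g(x)+C(A+\Lambda)|t(z)|^{\alpha\beta}\qquad\text{whenever }|t(z)|\leq1,$$
with $C=C(n,L,\alpha)$.
\end{cor}
\begin{proof}
Take $c=x$ and $d=t(z)$. On $\R$ we have $u\circ\Phi\leq g(c)+\Lambda\min(|\Phi-z^0|,1)^\beta$ almost everywhere. Apply (\ref{jensen}), Jensen's inequality and Lemma \ref{size}.
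\end{proof}

\begin{cor}\label{hol0}
Suppose $0\in M$. If $u\leq1$ is psh in $\B$ and $u\leq0$ on $M\cap\B$, then $u\leq C|t|^\alpha$ in $\B_{\kappa/2}$ for every $\alpha<\alpha(L)$, with $C=C(n,L,\alpha)$.
\end{cor}
\begin{proof}
Extend $\max(u,0)$ by Lemma \ref{ext} and apply Corollary \ref{hol}, with $g$ the trace of the extension. If $z\in\B_{\kappa/2}$, then $x+ih(x)\in\B_\kappa$, so $g(x)=0$.
\end{proof}

\section{Holomorphic moments of the gradient}

\subsection{An identity of Rellich type}
For a real function $u$ put
$$\Pi_u:=2i\,\frac{\partial u}{\partial z}=\nabla_yu+i\nabla_xu\in\C^n.$$

\begin{lem}\label{rellich}
Let $u,v\in C^{1,1}_{loc}(\Y)$ be equal outside a compact set, and let $H$ be a holomorphic polynomial on $\C^n$. Then
$$\int_\Y\big[H(\Pi_u)\det(u_{j\bar k})-H(\Pi_v)\det(v_{j\bar k})\big]\,dV=0.$$
\end{lem}
\begin{proof}
Under mollification the gradients converge locally uniformly, and the second derivatives converge almost everywhere and stay locally bounded. So we may assume that $u$ and $v$ are smooth. Choose a polynomial $G$ with $\partial G/\partial\zeta_1=H$. Write $\Pi_u=(\Pi_1,\dots,\Pi_n)$ and $dz=dz_1\wedge\dots\wedge dz_n$, and set
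$$\eta_u:=G(\Pi_u)\,d\Pi_2\wedge\dots\wedge d\Pi_n\wedge dz.$$
Since $G$ is holomorphic,
$$d\eta_u=H(\Pi_u)\,d\Pi_1\wedge\dots\wedge d\Pi_n\wedge dz=(2i)^nH(\Pi_u)\det(u_{j\bar k})\,d\bar z\wedge dz.$$
The form $\eta_u-\eta_v$ has compact support, and Stokes' theorem applies.
\end{proof}

We shall take for $v$ the function
$$m(z):=B(\tau-\log\tau),\qquad\tau:=\sqrt{1+|y|^2},$$
where $B>0$. It is a smooth convex function of $y$ with bounded Hessian, and
\begin{equation}\label{mgrowth}
\tfrac13B(1+|y|)\leq m\leq B(1+|y|).
\end{equation}
Its gradient is a homeomorphism of $\R^n$ onto the ball of radius $B$. The logarithm ensures that
\begin{equation}\label{intercept}
m-y\cdot\nabla m=B\big(1-\log\tau+(\tau-1)\tau^{-2}\big)\to-\infty\qquad\text{as }|y|\to\infty.
\end{equation}
We have $\det(m_{j\bar k})=4^{-n}\det D^2_ym$, and the torus $\R^n/4\Z^n$ has volume $4^n$. So if $u\in C^{1,1}_{loc}(\Y)$ equals $m$ outside a compact set, Lemma \ref{rellich} gives
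\begin{equation}\label{moments}
\int_\Y H(\Pi_u)\det(u_{j\bar k})\,dV=\int_{\{P\in\R^n:\,|P|<B\}}H(P)\,dP.
\end{equation}

\subsection{An obstacle problem}
Let $M$ be a periodic graph with $h$ smooth, and let $g$ be a smooth function on $\R^n/4\Z^n$. For a large parameter $\nu$ put
$$\rho(z):=g(x)+\frac\nu2|t(z)|^2,\qquad\Theta:=\min(\rho,m),$$
and let $u$ be the largest $psh$ minorant of $\Theta$ on $\Y$. By (\ref{mgrowth}) we can, and always do, take $\nu$ so large that
\begin{equation}\label{far}
\rho>m\qquad\text{on }\{|t|\geq1/2\}.
\end{equation}

\begin{lem}\label{obst}
The function $u$ is of class $C^{1,1}$. It equals $m$ for $|y|\geq R$, where $R$ depends only on $n$, $B$ and a bound for $|g|$.
\end{lem}
\begin{proof}
Let $\ell(y)$ be the supremum of the affine functions tangent to $m$ at the points $y'$ with $|y'|\geq R$. It is convex, $\ell\leq m$, and $\ell=m$ for $|y|\geq R$. By (\ref{intercept}), if $R$ is large then $\ell\leq\min g$ for $|y|\leq\sqrt n+1$. With (\ref{far}) this gives $\ell\leq\Theta$, so $\ell\leq u\leq m$.

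At each point, $\Theta$ is touched from above either by $m$ or by $\rho$, and the second case occurs only in the compact set $\{|t|\leq1/2\}$. So there is a constant $C$, depending on all the data, with
$$\Theta(z+w)+\Theta(z-w)\leq2\Theta(z)+C|w|^2\qquad(z\in\Y,\ |w|\leq1).$$
Hence $\frac12\big(u(\cdot+w)+u(\cdot-w)-C|w|^2\big)$ is a $psh$ minorant of $\Theta$, and is therefore at most $u$. Thus $D^2u\leq C$ in the sense of distributions. Since $\Delta u\geq0$, the Hessian of $u$ is bounded.
\end{proof}

Let $E:=\{u=\rho\}$ and $E':=\{u=m\}$, and define
\begin{equation}\label{deff}
f(x):=\int_{\R^n}\mathbf 1_E\det(u_{j\bar k})(x+iy)\,dy.
\end{equation}
This is a bounded function on the torus. The next estimate involves neither $\nu$ nor the second derivatives of $h$ and $g$.

\begin{prop}\label{apriori}
Let $0<s<\pi/(2\theta)$. Assume that either
\begin{enumerate}[\rm(a)]
\item $\|\nabla g\|_{L^\infty}\leq\Lambda$, or
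\item $s$ is an even integer and $\|\nabla g\|_{L^{n+s}}\leq\Lambda$.
\end{enumerate}
Then $\|f\|_{L^{1+s/n}}\leq C(n,L,s,B,\Lambda)$ for all sufficiently large $\nu$.
\end{prop}
\begin{proof}
By (P1) and (P2), $\det(u_{j\bar k})=0$ almost everywhere outside $E\cup E'$. The $C^1$ functions $m-u$ and $\rho-u$ are non-negative, so their gradients vanish on $E'$ and $E$ respectively. On $E'$ the vector $\Pi_u=\nabla m$ is thus real. On $E$ we have $\Pi_u=P+iQ$ with
\begin{equation}\label{PQ}
P=\nu\,t(z),\qquad Q=\nabla g-(Dh)^{T}P,\qquad|Q|\leq|\nabla g|+L|P|.
\end{equation}

We first compare $f$ with the moments of $P$. The Lipschitz maps $\nabla u$ and $\nabla\rho$ agree on $E$, so $D^2u=D^2\rho$ almost everywhere on $E$. On $E$ we also have $|t|\leq1/2$ and $\frac\nu2|t|^2\leq m-g$, so that $|t|=O(\nu^{-1/2})$. Since $\|Dt\|^2\leq2$, it follows that $\|D^2\rho\|\leq2\nu+O(\nu^{1/2})$ there. Hence, for large $\nu$,
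$$0\leq\det(u_{j\bar k})\leq(3\nu)^n\qquad\text{almost everywhere on }E.$$
For almost every $x$, the map $y\mapsto P=\nu(y-h(x))$ therefore sends the measure in (\ref{deff}) to a measure on $\R^n$ of mass $f(x)$ and density at most $3^n$. At least half of this mass lies in $\{|P|\geq c(n)f(x)^{1/n}\}$. Consequently
\begin{equation}\label{bathtub}
\int f^{1+s/n}dx\leq C\int_E|P|^s\det(u_{j\bar k})\,dV.
\end{equation}

It remains to bound the right side. Fix $L'\in(L,1)$ such that $\theta':=\arctan L'$ satisfies $s\theta'<\pi/2$.

{\it Case} (a). Choose $b=b(L,L',\Lambda)>0$ such that $(\Lambda+Lr)^2\leq L'^2(r^2+b)$ for all $r\geq0$. By (\ref{PQ}), Lemma \ref{sector} applies on $E$, with $L'$ in place of $L$, to the vector $(\Pi_u,\sqrt b)\in\C^{n+1}$. So $w:=\Pi_u\cdot\Pi_u+b$ satisfies
$$\re w\geq c_{L'}(|P|^2+b),\qquad|\arg w|\leq2\theta'\qquad\text{on }E.$$
On $E'$ it is real and belongs to $[b,b+B^2]$. The values of $w$ on $E\cup E'$, together with this interval, lie in a compact subset of the right half-plane. On that set $w^{s/2}$ is a uniform limit of polynomials in $w$. Hence (\ref{moments}) remains true for
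$$H(\zeta):=(\zeta\cdot\zeta+b)^{s/2},$$
the left integral being taken over $E\cup E'$. Now $H(\Pi_u)>0$ on $E'$, and $\re H(\Pi_u)\geq\cos(s\theta')\,c_{L'}^{s/2}|P|^s$ on $E$. Taking real parts in (\ref{moments}) bounds the right side of (\ref{bathtub}).

{\it Case} (b). Take the polynomial $H(\zeta):=(\zeta\cdot\zeta)^{s/2}$. Then $H(\Pi_u)\geq0$ on $E'$. At a point of $E$ where $|\nabla g|\leq(L'-L)|P|$, we have $|Q|\leq L'|P|$, and so $\re H(\Pi_u)\geq c|P|^s$ with $c>0$. At the other points of $E$ we have $|P|+|Q|\leq C|\nabla g|$. In both cases
$$\re H(\Pi_u)\geq c|P|^s-C|\nabla g|^s.$$
By (\ref{moments}), (\ref{bathtub}) and H\"older's inequality,
$$\|f\|_{L^{1+s/n}}^{1+s/n}\leq C+C\int|\nabla g|^sf\,dx\leq C+C\Lambda^s\|f\|_{L^{1+s/n}}.$$
The norm of $f$ is finite, so it is at most $C(1+\Lambda^n)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Absolute continuity}
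We first remove the smoothness assumptions.

\begin{thm}\label{periodic}
Let $M$ be a periodic graph, and let $v$ be a locally bounded psh function on $\Y$ with $v\leq A(1+|y|)$. Suppose that its trace $g$ is continuous, and that $s$ and $g$ satisfy {\rm(a)} or {\rm(b)} of Proposition \ref{apriori}. Then $\mathbf 1_M(dd^cv)^n$ has a density with respect to $dx$, whose $L^{1+s/n}$ norm is at most $C(n,L,s,A,\Lambda)$.
\end{thm}
\begin{proof}
Take $B:=3(A+1)$, so that $v+1\leq m$. Let $h_j$ and $g_j$ be mollifications of $h$ and $g$, converging uniformly. The $h_j$ define periodic graphs, and we write $t_j=y-h_j(x)$. The $g_j$ satisfy the same gradient bound as $g$. They are uniformly H\"older continuous, by Morrey's inequality in case (b). Choose $\nu_j\to\infty$ so large that Proposition \ref{apriori} applies to $(h_j,g_j,\nu_j)$, and let $\rho_j,\Theta_j,u_j,f_j$ be the corresponding functions.

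By Corollary \ref{hol} there are $\delta\in(0,1)$ and $C_1$, independent of $j$, such that
\begin{equation}\label{both}
v\leq g+C_1|t|^\delta\ \text{ if }|t|\leq1,\qquad u_j\leq g_j+C_1|t_j|^\delta\ \text{ if }|t_j|\leq1.
\end{equation}
Put
$$\varepsilon_j:=\|g_j-g\|_\infty+C_1\|h_j-h\|_\infty^\delta+\sup_{r\geq0}\big(C_1r^\delta-\tfrac12\nu_jr^2\big).$$
Then $\varepsilon_j\to0$. For large $j$, (\ref{both}) gives $v\leq\rho_j+\varepsilon_j$ on $\{|t_j|\leq1/2\}$. Since $v\leq m$, it follows from (\ref{far}) that $v-\varepsilon_j\leq\Theta_j$ everywhere. Hence
\begin{equation}\label{below}
v-\varepsilon_j\leq u_j\leq m.
\end{equation}

Next let $|w|\leq1/4$. If $|t_j(z)|\leq1/2$, then (\ref{both}) at the point $z+w$ gives
$$u_j(z+w)\leq\rho_j(z)+\varepsilon_j+C_2|w|^\delta,$$
with $C_2\geq B$ independent of $j$. For all $z$ we have $u_j(z+w)\leq m(z)+B|w|$. So $u_j(\cdot+w)-\varepsilon_j-C_2|w|^\delta$ is a $psh$ minorant of $\Theta_j$, and therefore
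$$u_j(z+w)\leq u_j(z)+\varepsilon_j+C_2|w|^\delta.$$
As each $u_j$ is continuous, the sequence is equicontinuous. By Lemma \ref{obst}, $u_j=m$ outside a fixed compact set. So a subsequence converges uniformly to a continuous $psh$ function $U$. By (\ref{both}) and (\ref{below}), $v\leq U$ everywhere and $v=U$ on $M$. Then (P4) gives
$$\mathbf 1_M(dd^cv)^n\leq(dd^cU)^n.$$

Since $U\leq m-1$ on $M$, there is an open set $\Omega\supset M$ on which $u_j<m$ for all large $j$. In $\Omega$ the measure $(dd^cu_j)^n$ is carried by $\{u_j=\rho_j\}$. Let $\chi(x)\geq0$ be continuous on the torus, and let $q$ be the exponent conjugate to $1+s/n$. By (P1) and Proposition \ref{apriori},
$$\int_M\chi\,(dd^cv)^n\leq\liminf_j\int_\Omega\chi\,(dd^cu_j)^n\leq c_n\liminf_j\int\chi f_j\,dx\leq C\|\chi\|_{L^q}.$$
The theorem follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
The statement is local. Normalize $M$ at a given point and divide $u$ by a constant so that $|u|\leq1$ in $\B$. Apply Theorem \ref{periodic} to the function $\tilde u$ of Lemma \ref{ext}, which equals $u$ in $\B_\kappa$.
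\end{proof}

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)} of the main theorem]
Normalize $M$ at one of its points. Suppose that $u\leq0$ is $psh$ in $\B$ and $u=-\infty$ on $M\cap\B$. By Corollary \ref{hol0}, $1+\varepsilon u\leq1/2$ on a ball independent of $\varepsilon>0$. So $u\equiv-\infty$. Thus $K$ is not pluripolar, and $V_K^*$ is locally bounded.

The competitors in the definition of $V_K$ are therefore uniformly bounded above in $\B$. Corollary \ref{hol0} applies to each of them and gives $V_K^*\leq C|t|^\alpha$ in $\B_{\kappa/2}$. This is the first assertion of (i). If $K=M$, logarithmic growth extends it to $V_K^*\leq C\,d(\cdot,M)^\alpha$ on all of $\C^n$. We conclude by B\l ocki's argument (see [SZ16, Lemma 2.3]): the function $V_K^*(\cdot+w)-C|w|^\alpha$ is a competitor for $V_K$, so $V_K^*(z+w)\leq V_K(z)+C|w|^\alpha$.

In particular $V_K^*=0$ on $M$. So (ii) is Theorem \ref{trace}(a) with $s=n(p-1)$.
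\end{proof}

\subsection{Positivity of the density}
The constants in Corollary \ref{hol0} and Theorem \ref{periodic} do not depend on the scale at which $M$ is normalized. We use this at a point of density. For a normalized $M$, let $w$ be the upper regularization of
$$\sup\{u:u\text{ is }psh\text{ in }\B_2,\ u\leq1,\ u\leq0\text{ on }M\cap\overline\B\}.$$
Then $0\leq w\leq1$ and $w\geq(|z|^2-1)/3$. Corollary \ref{hol0}, applied around each point of $M\cap\B$, shows that $w=0$ on $M\cap\B$.

\begin{lem}\label{density}
Let $S$ be a Borel subset of an $L$-manifold $M$ with $\sigma(S)>0$. There is $z^0\in S$ such that, when $M$ is normalized at $z^0$ at any sufficiently small scale,
$$\int_{S\cap\B_\kappa}(dd^cw)^n>0.$$
\end{lem}
\begin{proof}
We first show that, for every normalization,
\begin{equation}\label{mass}
\int_{M\cap\B_\kappa}(dd^cw)^n\geq c_0(n,L)>0.
\end{equation}
Consider the strictly $psh$ function
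$$\varphi(z):=\frac1{10}\Big(\frac{c_L}2(\kappa^2+|z|^2)-\re(z\cdot z)\Big).$$
It is less than $1$ on $\overline\B_2$. By Lemma \ref{sector}, $\varphi\leq\frac{c_L}{20}(\kappa^2-|z|^2)$ on $M\cap\overline\B$. So $\{w<\varphi\}$ meets $M\cap\overline\B$ only inside $\B_\kappa$, and (P2) and (P3) give
$$\int_{M\cap\B_\kappa}(dd^cw)^n\geq\int_{\{w<\varphi\}}(dd^cw)^n\geq\int_{\{w<\varphi\}}(dd^c\varphi)^n.$$
Since $\varphi(0)>0$, Corollary \ref{hol0} shows that $\{w<\varphi\}$ contains a ball whose radius depends only on $n$ and $L$. This proves (\ref{mass}).

Now apply Lemma \ref{ext} and Theorem \ref{periodic}, with $s=2$, to $w|_\B$. On $M\cap\B_\kappa$ the measure $(dd^cw)^n$ has a density whose $L^{1+2/n}$ norm is at most $C(n,L)$. By H\"older's inequality,
$$\int_{(M\setminus S)\cap\B_\kappa}(dd^cw)^n\leq C\,\sigma\big((M\setminus S)\cap\B_\kappa\big)^{2/(n+2)},$$
where $\sigma$ is computed in the normalized coordinates. Choose a chart in which $S$ has positive measure, and a point $z^0\in S$ such that $\re z^0$ is a point of density of the projection of $S$ to $\R^n$. The right side tends to $0$ with the scale, so it is eventually less than $c_0$.
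\end{proof}

By (P1), the lemma also shows that $S$ is not pluripolar. This extends to $L$-manifolds a fact known for smooth manifolds from [Sa76] and [C92].

\begin{proof}[Proof of part {\rm(iii)} of the main theorem]
Let $S\subset M$ be a Borel set with $\sigma(S)>0$. We must show that $\mu_K(S)>0$. Normalize $M$ as in Lemma \ref{density}, at a scale so small that $\widehat K\cap\overline\B=M\cap\overline\B$. It suffices to find $\varepsilon>0$ such that
\begin{equation}\label{harnack}
\varepsilon w\leq V_K\qquad\text{in }\B_\kappa.
\end{equation}
Indeed, $w$ and $V_K^*$ both vanish on $M\cap\B$, so (P4) then gives $\mu_K(S)\geq\varepsilon^n\int_{S\cap\B_\kappa}(dd^cw)^n>0$.

For $a\in M\cap\overline\B_{1/2}$ consider the pluriharmonic function
$$q_a(z):=-\frac8{c_L}\re\big((z-a)\cdot(z-a)\big).$$
By Lemma \ref{sector}, $q_a\leq0$ on $M\cap\overline\B$ and $q_a\leq-2$ on $M\cap\partial\B$. So the compact set
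$$Z:=\{z\in\partial\B:1+q_a(z)\geq0\text{ for some }a\in M\cap\overline\B_{1/2}\}$$
does not meet $\widehat K$. Taking the maximum of $0$ and finitely many functions $(\deg P)^{-1}\log|P|$, where $P$ is a polynomial with $|P|\leq1$ on $K$, we obtain a continuous $u_0\in\mathcal L(\C^n)$ with $u_0\geq0$, $u_0=0$ on $K$ and $u_0>0$ on $Z$. Choose $\varepsilon>0$ such that $\varepsilon(1+q_a)<u_0$ on $\partial\B$ for all $a$.

The function equal to $\max(u_0,\varepsilon(w+q_a))$ in $\B$ and to $u_0$ elsewhere belongs to $\mathcal L(\C^n)$ and vanishes on $K$. Hence $\varepsilon(w+q_a)\leq V_K$ in $\B$ for every $a$. Given $z=x+iy\in\B_\kappa$, take $a=x+ih(x)$. Then $q_a(z)=8|t(z)|^2/c_L\geq0$, and (\ref{harnack}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Since $M$ is not pluripolar, $V^*$ is bounded and $(\omega+dd^cV^*)^n$ is carried by $M$ (see [GZ05]). In a normalized chart write $\omega=dd^c\varphi_0$ with $\varphi_0$ smooth. As $\varphi$ ranges over the competitors, the $psh$ functions $\varphi_0+\max(\varphi,0)$ are uniformly bounded and have the same trace as $\varphi_0$. Lemma \ref{ext} and Corollary \ref{hol} give $V^*\leq C|t|^\alpha$ near $0$. So $V^*=0$ on $M$, and Theorem \ref{trace}(a), applied to $\varphi_0+V^*$, gives the density and its integrability.

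Let $\sigma(S)>0$ and normalize as in Lemma \ref{density}. Choose a smooth $\chi\geq0$ equal to $0$ on $\B_{1/2}$ and to $2$ near $\partial\B$. For small $\varepsilon>0$ the function $\max(0,\varepsilon(w-\chi))$, extended by $0$ outside $\B$, is $\omega$-$psh$ and vanishes on $M$. So $\varphi_0+\varepsilon w\leq\varphi_0+V^*$ in $\B_\kappa$, with equality on $M$. By (P4),
$$\int_S(\omega+dd^cV^*)^n\geq\int_{S\cap\B_\kappa}(\omega+\varepsilon\,dd^cw)^n\geq\varepsilon^n\int_{S\cap\B_\kappa}(dd^cw)^n>0.\qedhere$$
\end{proof}

\section{Examples and open problems}

\noindent{\bf The exponents.} Let $\Gamma\subset\C$ be a Jordan curve that is smooth except at one point, where two segments meet with exterior angle $\pi+2\theta$. It is an $L$-manifold. At distance $r$ from the corner, $V_\Gamma$ is comparable to $r^{\alpha(L)}$ on the exterior bisector, and the density of $\mu_\Gamma$ is comparable to $r^{\alpha(L)-1}$. This density is not in $L^{1+\pi/(2\theta)}$, so the range of $p$ is exact for $n=1$. The product of $\Gamma$ with $n-1$ circles is an $L$-manifold in $\C^n$, and its Green function is the maximum of those of the factors [Si81]. So the bound $\alpha(L)$ cannot be increased in any dimension.

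\begin{prop}
Let $n\geq4$ and $L>1$. There are a non-pluripolar compact set $K\subset\C^n$ and an $L$-manifold $M\subset K$ such that $\mu_K$ is carried by a subset of $M$ of $\sigma$-measure zero.
\end{prop}
\begin{proof}
Let $D:=\{\sum_{k\geq0}a_k10^{-k}:a_k\in\{0,1\}\}$. This Cantor set has positive dimension, so it is not polar in $\C$. The set $D+2D$ has length zero, and the digits of $a+2b$ determine $a,b\in D$. Define $\phi(a+2b):=\varepsilon b$. If two points of $D+2D$ first differ in the digit of index $k$, their distance is at least $\frac23\,10^{-k}$, and their images differ by at most $\frac{10}9\,\varepsilon\,10^{-k}$. So $\phi$ is $2\varepsilon$-Lipschitz. Extend it affinely across the gaps of $D+2D$, and let $\gamma\subset\R^2\subset\C^2$ be its graph. Then $\gamma$ is the union of countably many segments and of the set $\gamma_0$ lying over $D+2D$. The set $\gamma_0$ is the image of $D\times D$ under a linear isomorphism, so it is not pluripolar.

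Let $S^3$ be the unit sphere of $\C^2$ and $S^1$ the unit circle, and put
$$K:=S^3\times\gamma\times(S^1)^{n-4}.$$
This is a product of non-pluripolar sets, so it is not pluripolar. Let $M$ be obtained by removing the two endpoints of $\gamma$. The part of $K$ corresponding to a segment or an endpoint lies in a complex hyperplane. By (P1), $\mu_K$ is carried by $M\cap(S^3\times\gamma_0\times(S^1)^{n-4})$, which has $\sigma$-measure zero.

Near each of its points, in suitable coordinates, $M$ is a graph of slope $O(\varepsilon)$ over the plane $\C\times\R\times\R\times\{0\}\times\R^{n-4}$. A linear change of the first and fourth coordinates turns $\C\times\{0\}$ into $\{z_4=iz_1\}$. The plane then has the form $y=Jx$ with $\|J\|=1$. So $M$ is an $L$-manifold when $\varepsilon$ is small.
\end{proof}

In this example the tangent planes of $M$ contain complex lines. It therefore leaves the first of the following questions open.

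\vskip0.2cm
\noindent{\bf Problem 1.} Let $M$ be a Lipschitz graph, with an arbitrary constant, whose tangent planes stay in a compact set of totally real planes. Is the equilibrium measure absolutely continuous on $M$?

\vskip0.2cm
\noindent{\bf Problem 2.} What is the optimal exponent of integrability for $n\geq2$? Products of curves show that it is at most $1+\pi/(2\theta)$. Does (i) hold with $\alpha=\alpha(L)$?

\vskip0.2cm
\noindent{\bf Problem 3.} Let $M\subset\C^n$ be a compact $L$-manifold with $L<1$. Does the function $a\mapsto\sup_zV_M(z)/|z-a|$ belong to $L^{n+2}(\sigma)$?

\vskip0.4cm
\begin{center}{\bf References}\end{center}
\vskip0.2cm

\noindent[B65] E. Bishop: {\it Differentiable manifolds in complex Euclidean space}. Duke Math. J. 32 (1965), 1-21.

\noindent[BT76] E. Bedford, B.A. Taylor: {\it The Dirichlet problem for a complex Monge-Amp\`ere equation}. Invent. Math. 37 (1976), 1-44.

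\noindent[BT82] E. Bedford, B.A. Taylor: {\it A new capacity for plurisubharmonic functions}. Acta Math. 149 (1982), 1-40.

\noindent[BT86] E. Bedford, B.A. Taylor: {\it The complex equilibrium measure of a symmetric convex set in $\R^n$}. Trans. Amer. Math. Soc. 294 (1986), 705-717.

\noindent[Be09] R. Berman: {\it Bergman kernels and equilibrium measures for line bundles over projective manifolds}. Amer. J. Math. 131 (2009), 1485-1524.

\noindent[C92] B. Coupet: {\it Construction de disques analytiques et r\'egularit\'e de fonctions holomorphes au bord}. Math. Z. 209 (1992), 179-204.

\noindent[Da77] B. Dahlberg: {\it Estimates of harmonic measure}. Arch. Rational Mech. Anal. 65 (1977), 275-288.

\noindent[EW10] A. Edigarian, J. Wiegerinck: {\it Shcherbina's theorem for finely holomorphic functions}. Math. Z. 266 (2010), 393-398.

\noindent[GZ05] V. Guedj, A. Zeriahi: {\it Intrinsic capacities on compact K\"ahler manifolds}. J. Geom. Anal. 15 (2005), 607-639.

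\noindent[GZ17] V. Guedj, A. Zeriahi: {\it Degenerate complex Monge-Amp\`ere equations}. EMS Tracts in Mathematics 26, 2017.

\noindent[HS60] H. Helson, G. Szeg\H o: {\it A problem in prediction theory}. Ann. Mat. Pura Appl. 51 (1960), 107-138.

\noindent[HW68] L. H\"ormander, J. Wermer: {\it Uniform approximation on compact sets in $\C^n$}. Math. Scand. 23 (1968), 5-21.

\noindent[JK81] D. Jerison, C. Kenig: {\it The Dirichlet problem in non-smooth domains}. Ann. of Math. 113 (1981), 367-382.

\noindent[La36] M. Lavrentiev: {\it Boundary problems in the theory of univalent functions}. Mat. Sb. 1(43) (1936), 815-846.

\noindent[MV22] G. Marinescu, D.-V. Vu: {\it Bergman kernel functions associated to measures supported on totally real submanifolds}. arXiv:2210.11031.

\noindent[Sa76] A. Sadullaev: {\it A boundary uniqueness theorem in $\C^n$}. Mat. Sb. 101(143) (1976), 568-583.

\noindent[SZ16] A. Sadullaev, A. Zeriahi: {\it H\"older regularity of generic manifold}. arXiv:1602.01964.

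\noindent[Se92] S. Semmes: {\it Complex Monge-Amp\`ere and symplectic manifolds}. Amer. J. Math. 114 (1992), 495-550.

\noindent[Si81] J. Siciak: {\it Extremal plurisubharmonic functions in $\C^n$}. Ann. Polon. Math. 39 (1981), 175-211.

\noindent[Vu18] D.-V. Vu: {\it Equidistribution rate for Fekete points on some real manifolds}. Amer. J. Math. 140 (2018); arXiv:1512.08262.

\end{document}
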